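\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}

\def\qed{\ \hfill$\Box$}

\title{{\bf Recognizing quasi-parity graphs or perfectly contractile
graphs is coNP-hard}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
An even pair is a pair of non-adjacent vertices with no odd chordless
path between them.  Three classes of perfect graphs are defined by
even pairs: quasi-parity graphs, strict quasi-parity graphs and
perfectly contractile graphs.  We prove that recognition is
coNP-complete for the first two classes and coNP-hard for the third,
which answers a question of Maffray.  The construction also disproves
two conjectures of Hougardy on minimal forbidden subgraphs and a
conjecture of Burlet, Maffray and Trotignon on odd pairs of cliques.
\end{abstract}

\section{Introduction}

Two non-adjacent vertices of a graph form an \emph{even pair} if every
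chordless path between them has an even number of edges.  A graph is a
\emph{strict quasi-parity graph} \cite{mey} if each of its induced
subgraphs is a clique or has an even pair.  It is a \emph{quasi-parity
graph} \cite{mey} if, for each induced subgraph $H$ on at least two
vertices, $H$ or its complement $\overline H$ has an even pair.
Meyniel introduced both classes in 1987 and showed that their members
are perfect.

To \emph{contract} two non-adjacent vertices is to replace them by one
vertex whose neighborhood is the union of theirs.  The contraction is
\emph{even} if they form an even pair.  Fonlupt and Uhry \cite{fonuhr}
showed that an even contraction in a perfect graph preserves
perfectness and the chromatic number.  Following Bertschi \cite{ber},
a graph is \emph{even-contractile} if some sequence of even
contractions turns it into a clique, and \emph{perfectly contractile}
if all its induced subgraphs are even-contractile.  Perfectly
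contractile graphs are strict quasi-parity graphs, and these in turn
are quasi-parity graphs.  Meyniel graphs, weakly chordal graphs and
perfectly orderable graphs belong to all three classes; see the survey
\cite{survey}.

The complexity of recognition has been open for all three classes.
For quasi-parity and strict quasi-parity graphs, Maffray \cite{aim}
asked whether there is a polynomial algorithm when the input is a
\emph{Berge graph}, that is, a graph with no odd hole and no odd
antihole.  (A \emph{hole} is a chordless cycle of length at least
four, and an \emph{antihole} is the complement of a hole.)

Earlier positive results concern subclasses.  Linhares Sales, Maffray
and Reed characterized the planar perfectly contractile graphs
\cite{lmr97}, and recognized planar strict quasi-parity graphs on $n$
vertices in time $\mathcal O(n^3)$ \cite{lmr01}.  Results for
claw-free graphs and bull-free graphs are described in \cite{survey}.
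Maffray and Trotignon proved that the graphs with no odd hole, no
antihole of length at least five and no prism are perfectly
contractile \cite{mt06}, and recognized them in polynomial time
\cite{mt05}.  (A \emph{prism} consists of two disjoint triangles
joined by three disjoint paths, with no other edge.  It is \emph{odd}
if the three paths are odd.)

On the negative side, Bienstock \cite{bie} proved that testing whether
two given vertices form an even pair is coNP-complete.  This does not
decide the question, because the three classes consist of Berge
graphs, and in Berge graphs that test is polynomial \cite{cclsv,mt05}.
We prove the following:
\begin{quote}
{\it From any formula $\varphi$ in conjunctive normal form one can
construct, in polynomial time, a Berge graph which is perfectly
contractile if $\varphi$ is unsatisfiable, and is not a quasi-parity
graph if $\varphi$ is satisfiable.}
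\end{quote}

One reduction therefore serves for all three classes:
\begin{quote}
{\it Recognizing quasi-parity graphs and recognizing strict
quasi-parity graphs are coNP-complete problems.  Recognizing perfectly
contractile graphs is coNP-hard, and so is recognizing any class that
lies between perfectly contractile graphs and quasi-parity graphs.
All of this holds when the input is restricted to Berge graphs.}
\end{quote}

Our proof has a parallel in the work of Cameron, Edmonds, L\'ev\^eque and
Maffray \cite{celm} on Meyniel graphs, where coloring by contraction
goes back to Hertz \cite{her}.  They view a color class as a sequence
of contractions, and they watch for one event, namely a chordless path
on four vertices (a $P_4$) between the two vertices being contracted.
If there is none, the color class meets every maximal clique.  If
there is one, they trace it back to an explicit obstruction.  In our
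instances we plant copies of $P_4$ that
forbid prescribed contractions, and we give a greedy algorithm which
either contracts the graph to a clique or traces the planted paths
that stopped it back to an obstruction.  Here an obstruction encodes a
satisfying assignment.

Hougardy conjectured that the minimal obstructions for quasi-parity
and strict quasi-parity graphs all come from holes and from line
graphs of bipartite graphs.  In Section~\ref{minimal} we show that
ours do not.

%%%%%%
\section{The construction}

We say that a graph \emph{contains} $H$ if $H$ is an induced subgraph
of it.

A \emph{rung} is a path $a$-$m$-$b$, whose vertices are called its
\emph{foot}, \emph{middle} and \emph{top} respectively.  A \emph{ring}
is a hole of length six made of two rungs $a$-$m$-$b$ and
$a'$-$m'$-$b'$ and the edges $aa'$ and $bb'$.  Each of these two rungs
is the \emph{partner} of the other.  A \emph{block} consists of one or
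two disjoint rings, one or more vertices called \emph{leaves}, and a
vertex $h$, the \emph{hub}, which is adjacent to all the feet and all
the leaves.  It has no other edge.  We write the rungs of a block as
$a_r$-$m_r$-$b_r$, with $r=1,2$ in the first ring and $r=3,4$ in the
second ring, if there is one.

Leaves and tops are \emph{outer} vertices.  Hubs, feet and middles are
\emph{inner} vertices.  If $U$ is any graph whose vertices are divided
into inner and outer ones, then $U^+$ denotes $U$ together with a new
vertex $t$ that is adjacent exactly to the outer vertices.  (For a
block $B$ with one ring and one leaf, $B^+$ is the prism whose three
paths have length two.)

\begin{lemma}\label{lem:block}
If $B$ is a block, then $B^+$ has no odd hole.
\end{lemma}

\emph{Proof.} Put $h$, $t$ and the middles on one side, and the feet,
tops and leaves on the other.  The only edges within a side are the
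edges $aa'$ and $bb'$ of the rings, so an odd hole uses one of them.
A hole through $aa'$ avoids the common neighbor $h$ of $a$ and $a'$.
Hence it continues through $m,m'$ and then through $b,b'$, so it is
the ring.  In the same way, a hole through $bb'$ avoids $t$ and is the
ring.  Rings are even.  \qed

\

Take disjoint blocks $B_1,\ldots,B_N$, with $N\ge1$, each having at
most two leaves.  Take also a set of pairs $(x,a)$, called
\emph{arcs}, where $x$ is a leaf and $a$ is a foot of another block.
If $(x,a)$ is an arc, we say that $x$ \emph{points at} $a$.  We
require that:
\begin{quote}
(S) The leaves of any one block, taken together, point at no more than
one foot of each ring.
\end{quote}
An \emph{assembly} is a graph obtained from such blocks by adding
edges according to the following rule:
\begin{quote}
(E) Two vertices of different blocks are adjacent, unless they are
both inner or one of them points at the other.
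\end{quote}
Thus arcs are non-edges.  When one block is under discussion, the
vertices of the other blocks are called \emph{foreign}.  By (E), a top
is adjacent to every foreign vertex, and every foreign neighbor of an
inner vertex is outer.  Two feet are adjacent only if they lie in the
same ring, so by (S) the feet pointed at from any one block form a
stable set.

An assembly is \emph{saturated} if each block has exactly one leaf and
each foot is pointed at.  By (S), a saturated assembly has at least
three blocks.

A \emph{core} of an assembly is a non-empty induced subgraph $K$ with
two properties: every block that meets $K$ meets it in exactly its
hub, one leaf and one ring; and every foot of $K$ is pointed at by a
leaf of $K$.  A core is itself a saturated assembly.

%%%%%%
\section{Graphs with no even pair}

If a leaf $y$ points at the foot $a_1$, then $a_1$-$h$-$y$-$b_1$ is a
$P_4$, which forbids the contraction of $a_1$ and $b_1$.  When this
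happens at every foot, no even contraction is left.

\begin{lemma}\label{lem:sat}
A saturated assembly $G$ has no even pair.  If each of its blocks has
two rings, then $\overline G$ has no even pair either.
\end{lemma}

\emph{Proof.} First consider two non-adjacent vertices of one block,
and let $x$ be the leaf of this block.  After renumbering the rungs,
the pair is one of those listed below.  Let $t$ be the hub of another
block and let $y$ be a leaf that points at $a_1$.  Within the block,
$t$ is adjacent exactly to the outer vertices, and $y$ is adjacent to
every vertex that is not a foot.  The table gives an odd chordless
path for each pair.
\begin{center}
\begin{tabular}{l|l}
Pair & Path\\ \hline
$a_1,v$ with $v\in\{b_1,m_2,b_2,m_3,b_3\}$ & $a_1$-$h$-$y$-$v$\\
$x,a_1$ & $x$-$t$-$b_2$-$m_2$-$a_2$-$a_1$\\
$x,m_1$ & $x$-$h$-$a_1$-$m_1$\\
$x,b_1$ & $x$-$h$-$a_2$-$m_2$-$b_2$-$b_1$\\
$h,m_1$ & $h$-$a_2$-$m_2$-$b_2$-$b_1$-$m_1$\\
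$h,b_1$ & $h$-$a_1$-$m_1$-$b_1$\\
$m_1,m_2$ & $m_1$-$a_1$-$a_2$-$m_2$\\
$m_1,b_2$ & $m_1$-$a_1$-$h$-$x$-$t$-$b_2$\\
$a_1,a_3$ & $a_1$-$a_2$-$m_2$-$b_2$-$t$-$b_3$-$m_3$-$a_3$\\
$m_1,m_3$ & $m_1$-$a_1$-$h$-$a_4$-$m_4$-$b_4$-$b_3$-$m_3$\\
$m_1,b_3$ & $m_1$-$a_1$-$h$-$a_3$-$m_3$-$b_3$\\
$b_1,b_3$ & $b_1$-$m_1$-$a_1$-$h$-$a_4$-$m_4$-$b_4$-$b_3$
\end{tabular}
\end{center}
The second ring is used only for pairs that have a vertex in it, so
the table also covers blocks with one ring.

Next let $u,u'$ be non-adjacent vertices of different blocks $B,B'$.
Neither of them is a top.  So $B$ has a top $b$ that is not adjacent
to $u$, and $B'$ has a top $b'$ that is not adjacent to $u'$.  Then
$u$-$b'$-$b$-$u'$ is a $P_4$.  Hence $G$ has no even pair.

Now suppose that each block has two rings.  If $p$-$u$-$v$-$q$ is a
$P_4$ of $G$, then $u$-$q$-$p$-$v$ is a $P_4$ of $\overline G$.  So it
suffices to show that every edge $uv$ of $G$ is the middle edge of a
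$P_4$.  An edge within a block has this property, because it lies on a
hole of length six, either a ring or
$h$-$a_r$-$m_r$-$b_r$-$t$-$x$-$h$.  So let $u,v$ lie in different
blocks $B,B'$, where we may assume that $u$ is outer.

\emph{Case 1: $v$ is outer.} Choose a middle $m$ of $B$ not adjacent
to $u$, and a middle $m'$ of $B'$ not adjacent to $v$.  Then
$m'$-$u$-$v$-$m$ is a $P_4$.

\emph{Case 2: $v$ is inner.} Let $p$ be the unique inner neighbor of
$u$ in $B$, and let $q$ be a top of $B$ in a ring that does not
contain $u$.  Then $p$-$u$-$v$-$q$ is a $P_4$.  \qed

%%%%%%
\section{Contracting even pairs or finding a core}
\label{contract}

This section proves the following theorem:
\begin{quote}
{\it Every induced subgraph of an assembly is even-contractile or
contains a core.}
\end{quote}

A vertex $v$ \emph{dominates} another vertex $u$ if they are not
adjacent and $N(u)\subseteq N(v)$.  In that case $u,v$ form an even
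pair, and contracting them has the same effect as deleting $u$.  We
count such a deletion as an even contraction.

Let $H$ be an induced subgraph of an assembly.  At any time during the
algorithm below, what remains of a block is called a \emph{part}, and
an arc is discarded as soon as one of its ends is missing.  When two
leaves of a part are contracted, the new vertex is a leaf, and it
points at the feet at which both of them pointed.  When a top is
contracted with other vertices of its part, the new vertex is an outer
vertex that belongs to no arc.  With these conventions, (E) always
describes the edges between different parts.  A part is \emph{active}
if it has a leaf that points at some foot.  A rung or a ring is
\emph{whole} if all its vertices are present.

\begin{quote}
{\sc Algorithm Contract}

{\it Input:} An induced subgraph $H$ of an assembly, with its parts
and arcs.

{\it Output:} A graph $H^*$ obtained from $H$ by even contractions.

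{\it Initialization:}\\
1.  In each part that has two leaves, contract them.\\
2.  While some active part has no top or no hub, do: if it has no top,
delete a foot at which its leaf points; otherwise delete its leaf.

{\it General step:} While some active part, with leaf $x$, allows one
of the following operations, perform one:\\
(a) If the part has a top $b$ such that the partner of the rung of $b$
is not whole, contract $x$ and $b$.\\
(b) If the part has a whole rung $a$-$m$-$b$ such that no leaf points
at $a$, contract $a$ and $b$, and then contract the new vertex and
$x$.
\end{quote}

The theorem is an immediate consequence of the next two lemmas.

\begin{lemma}\label{lem:core}
Every contraction or deletion made by Algorithm {\sc Contract} is an
even contraction.  If $H^*$ has an active part, then $H$ contains a
core.
\end{lemma}

\begin{lemma}\label{lem:finish}
If $H^*$ has no active part, then $H^*$ is even-contractile.
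\end{lemma}

\emph{Proof of Lemma~\ref{lem:core}.} Throughout the initialization,
the current graph is an induced subgraph of an assembly, since
replacing the arcs of two leaves by their common arcs preserves (S).

Consider Step~1.  Let $x,x'$ be the two leaves of a part, and let
$P=x$-$v_1$-$\cdots$-$v_{p-1}$-$x'$ be a chordless path with $p\ge3$.
Vertex $v_1$ is adjacent to $x$ and not to $x'$, so $x'$ points at
$v_1$.  Likewise $x$ points at $v_{p-1}$.  By (S) these two feet are
not adjacent, so $p\ge4$.  If $v_2$ were foreign, then $x$ would point
at it, since they are not adjacent; this contradicts (S), as $v_2$ is
adjacent to $v_1$.  So $v_2$ belongs to the part.  It is outer,
because it is adjacent to $v_1$, and it differs from $x$ and $x'$, so
it is a top.  Then $v_2$ is adjacent to $v_{p-1}$, and so $p=4$.  Thus
$x,x'$ form an even pair.

Consider Step~2.  Let $x$ be the leaf of the part, and let $x$ point
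at $a$.  If the part has no top, then $a$ has no neighbor in it, and
by (S) no foreign non-neighbor of $x$ is adjacent to $a$.  So $x$
dominates $a$.  If the part has a top but no hub, then all neighbors
of $x$ are foreign, and so that top dominates $x$.

An operation of the general step changes only one part, makes this
part inactive, and creates no arc.  Hence a part $U$ that is active at
some time during the general step has not been changed since the
initialization.  So $U$ is an induced subgraph of a block $B$, and it
has a hub $h$, a single leaf $x$ and at least one top.

Consider Operation~(a).  Let $P=v_0$-$\cdots$-$v_p$ be a chordless
path with $v_0=x$, $v_p=b$ and $p\ge3$.  All foreign vertices are
adjacent to $b$, so $v_1$ is not foreign, and therefore $v_1=h$.  A
foreign neighbor of an inner vertex is outer, so it is adjacent to $x$
and cannot occur on $P$ after $v_1$.  It follows in turn that $v_2$,
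$v_3$ and $v_4$ are the foot, the middle and the top of a rung of $U$.
If $v_4=b$, then $p=4$.  Otherwise, since this rung is whole, it is
not the partner of the rung of $b$, so $v_4$ and $b$ lie in different
rings.  The subpath $v_4$-$\cdots$-$v_p$ avoids $h$, so it has a
foreign vertex.  That vertex is adjacent to both $v_4$ and $b$, and so
$p=6$.  Thus $x,b$ form an even pair.

Consider Operation~(b).  Let $P$ be a chordless path of length at
least three from $a$ to $b$.  It contains no common neighbor of $a$
and $b$.  So it avoids $m$ and, as no leaf points at $a$, it avoids
all foreign outer vertices.  Hence $P\cup\{m\}$ induces a hole.  Only
the neighbor of $b$ on $P$ can be foreign.  If this neighbor $t'$ is
foreign, then it is adjacent to every top of $U$ and to no inner
vertex of $U$.  Moreover, if $x$ lies on $P$, then its two neighbors
on $P$ must be $h$ and $t'$.  So replacing $t'$ (if it exists) by $t$
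gives a hole of $B^+$.  By Lemma~\ref{lem:block} this hole is even,
and so is $P$.  Thus $a,b$ form an even pair.  The vertex obtained by
contracting them is adjacent to $h$ and to all foreign vertices, and
not to $x$, so it dominates $x$.

Finally suppose that $H^*$ has an active part.  Let $U$ be any active
part and let $b$ be a top of $U$.  Operation~(a) does not apply to
$b$, so the partner of the rung of $b$ is whole.  It does not apply to
the top of that partner either, so the ring of $b$ is whole.
Operation~(b) does not apply, so both feet of this ring are pointed
at, necessarily from active parts.  From each active part take the
hub, the leaf and one such ring.  Replace each leaf that was created
in Step~1 by one of the two leaves it came from; no arc is lost by
doing so.  The result is a core contained in $H$.  \qed

\

\emph{Proof of Lemma~\ref{lem:finish}.} Now there is no arc, so every
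outer vertex is adjacent to every foreign vertex.  We begin with the
following claim.
\begin{quote}
(*) If $U$ is a part and $u,v\in U$ form an even pair of $U^+$, then
they form an even pair of the entire graph.
\end{quote}
Let $P$ be a chordless path of length at least three from $u$ to $v$
that does not lie in $U$.  A foreign outer vertex is adjacent to both
$u$ and $v$, so all foreign vertices of $P$ are inner.  The vertex
that precedes the first of them is therefore outer, and so it is
adjacent to all of them.  Hence $P$ has just one foreign vertex, and
replacing it by $t$ gives a chordless path of $U^+$ of the same
length.  This proves (*).

When we contract such a pair, we declare the new vertex to be outer if
$u$ or $v$ was outer, and inner otherwise.  Then (E) still holds, and
the new graph $U^+$ arises from the old one by the same contraction.
So (*) can be used repeatedly.

Call a graph $F$ with a distinguished vertex $t$ \emph{reducible} if
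some sequence of even contractions of $F$, none of which involves $t$,
turns $F\setminus t$ into a clique.  A vertex is \emph{simplicial} if
its neighborhood is a clique.  Our second claim is:
\begin{quote}
(**) If $F$ is bipartite, then $F$ is reducible.  If a vertex $v\ne t$
is simplicial, or is dominated by a vertex other than $t$, and
$F\setminus v$ is reducible, then $F$ is reducible.
\end{quote}
In a bipartite graph, two vertices on the same side form an even pair,
and their contraction leaves a bipartite graph.  So we can go on until
$F\setminus t$ has at most two vertices.  If two non-adjacent ones
remain, they form an even pair, since $F$ has only three vertices.

The case of a dominated vertex is clear.  Suppose that $v$ is
simplicial.  Then $v$ is interior to no chordless path, and it stays
simplicial when other vertices are contracted.  So the contractions
that reduce $F\setminus v$ are even in $F$.  They leave $v$, $t$ and a
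clique $Q$.  If $v$ is adjacent to all of $Q$, we are done.  Otherwise
choose a non-neighbor $u\in Q$ of $v$, adjacent to $t$ if possible.
An odd chordless path from $v$ to $u$ could only be $v$-$t$-$q$-$u$
with $q\in Q$, and then $q$ contradicts the choice of $u$.  So we can
contract $u$ and $v$.  This proves (**).

We now show that $U^+$ is reducible for every part $U$ of $H^*$.  By
(**), we may delete vertices that are simplicial or dominated as
described there.  The general step was applied to $U$ at most once.
If it was applied, let $a$-$m$-$b$ be the rung involved, let
$a'$-$m'$-$b'$ be its partner, and let $w$ be the resulting vertex.
Then $w$ is adjacent to $h$ and $t$.  In the following two cases,
missing vertices are skipped.

\emph{Case 1: Operation (a) was applied.} Here $w$ comes from $x$ and
$b$.  We have $N(m)\subseteq\{a,w\}$, so $h$ dominates $m$, and we
delete $m$.  The partner rung is not whole, so $m'$ has at most one
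neighbor, and we delete $m'$.  Now $a$, $a'$ and $b'$ are simplicial,
and we delete them.

\emph{Case 2: Operation (b) was applied.} Here $w$ comes from $a$, $b$
and $x$.  We have $N(m')\subseteq\{a',b'\}$, so $w$ dominates $m'$,
and we delete $m'$.  Now $m$, $a'$ and $b'$ are simplicial, and we
delete them.

In both cases $w$ is left with the neighbors $h$ and $t$ only, and we
regard it as a leaf.  So, whether or not the general step was applied
to $U$, we are left with an induced subgraph of $B^+$ for some block
$B$.

Suppose that this graph has a whole ring, with rungs $a$-$m$-$b$ and
$a'$-$m'$-$b'$.  An odd chordless path from $a$ to $b$ would form an
odd hole with $m$, so $a,b$ form an even pair by
Lemma~\ref{lem:block}.  Contract them into a vertex $w$ and delete
$m',m,a',b'$ as in Case~2; that argument does not need the hub to be
present.  The ring has been replaced by a leaf.  Repeat this until no
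ring is whole.

Now each ring has a rung that is not whole.  The vertices of such a
rung can be deleted one at a time as simplicial vertices, starting
with the middle.  Afterwards no two feet and no two tops are adjacent,
so the graph is bipartite, with the sides used in the proof of
Lemma~\ref{lem:block}.  Hence $U^+$ is reducible.

By (*), even contractions therefore turn the parts of $H^*$ into
cliques, one part after another.  At that point each outer vertex is
adjacent to all other vertices, and each inner vertex is simplicial.
Deleting the inner vertices leaves a clique.  So (**), applied with an
added isolated vertex $t$, shows that the graph is even-contractile.
\qed

\

Both proofs are constructive.  Each contraction is found by inspecting
the parts and the arcs, and it lowers the number of vertices.  So in
polynomial time we obtain either a core in $H$ or a sequence of even
contractions that turns $H$ into a clique.

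A \emph{claw} is the graph $K_{1,3}$.

\begin{lemma}\label{lem:claw}
If an induced subgraph $H$ of an assembly is not perfectly
contractile, then both $H$ and $\overline H$ contain a claw.  An
assembly contains no odd hole, no antihole of length at least five and
no odd prism.
\end{lemma}

\emph{Proof.} By the theorem, $H$ contains a core.  Take two blocks of
this core.  The hub and the two middles of the first block form a claw
with a top of the second.  The hub and the two feet of the first block
form the complement of a claw with the hub of the second.  This proves
the first statement.  Odd holes, antiholes of length at least five and
odd prisms are not perfectly contractile \cite{lmr97}, and they
contain no claw.  So the second statement follows from the first.
\qed

%%%%%%
\section{The recognition problems}

Let $\varphi$ be a formula in conjunctive normal form with $k\ge1$
variables and $q\ge1$ clauses, and put $N=k+q+1$.  We define an
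assembly $G_\varphi$ with blocks $B_1,\ldots,B_N$, each with two
rings.  The blocks $B_1,\ldots,B_k$ represent the variables, and each
of them has two leaves, one for each literal of its variable.  The
blocks $B_{k+1},\ldots,B_{k+q}$ represent the clauses.  These blocks
and $B_N$ have one leaf each.  Taking subscripts of blocks modulo $N$,
the arcs that enter $B_i$ are as follows: \\
1.  Every leaf of $B_{i+1}$ points at the feet $a_1$ and $a_3$ of
$B_i$. \\
2.  If $B_i$ represents a clause, then the leaves that represent the
literals of this clause point at the feet $a_2$ and $a_4$ of $B_i$. \\
3.  If $B_i$ does not represent a clause, then every leaf of $B_{i+2}$
points at the feet $a_2$ and $a_4$ of $B_i$.

The blocks $B_i,B_{i+1},B_{i+2}$ are distinct because $N\ge3$.  If
$B_i$ represents a clause, then $B_{i+1}$ does not represent a
variable.  So (S) holds.  The graph $G_\varphi$ has $14N+k$ vertices,
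and it is Berge by Lemma~\ref{lem:claw}.

\begin{lemma}\label{lem:red}
If $\varphi$ is satisfiable, then $G_\varphi$ is not a quasi-parity
graph.  If $\varphi$ is unsatisfiable, then $G_\varphi$ is perfectly
contractile.
\end{lemma}

\emph{Proof.} Given a satisfying assignment, delete the leaves that
represent false literals.  Each block keeps one leaf, and each foot is
still pointed at, since each clause has a true literal.  By
Lemma~\ref{lem:sat}, neither the remaining graph nor its complement
has an even pair.

Now suppose that $G_\varphi$ is not perfectly contractile.  By the
theorem of Section~\ref{contract}, it contains a core $K$.  If $K$
meets $B_i$, then it contains the foot $a_1$ or the foot $a_3$ of
$B_i$, and so it meets $B_{i+1}$.  Hence $K$ meets every block.  In
particular it contains exactly one literal of each variable; make
these literals true.  In the block of a clause, $K$ contains $a_2$ or
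$a_4$, and some leaf of $K$ points at this foot.  That leaf is a true
literal of the clause.  So $\varphi$ is satisfiable.  \qed

\begin{lemma}\label{lem:conp}
The recognition problems for quasi-parity graphs and for strict
quasi-parity graphs are in coNP.
\end{lemma}

\emph{Proof.} Berge graphs can be recognized in polynomial time
\cite{cclsv}.  A graph that is not Berge lies in neither class, since
odd holes and odd antiholes have no even pair.  For a Berge graph, the
certificate is an induced subgraph $H$ that violates the definition.
It is checked as in \cite{mt05}: two non-adjacent vertices of a Berge
graph form an even pair if and only if adding a new vertex adjacent to
just these two leaves the graph Berge.  This test applies to both $H$
and $\overline H$.  \qed

\

Lemmas~\ref{lem:red} and~\ref{lem:conp} prove the two theorems stated
in the introduction.

%%%%%%
\section{Minimal obstructions and odd pairs of cliques}
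\label{minimal}

Hougardy's two conjectures are as follows (see \cite{aim} and
\cite[Conjectures 3.5 and 3.6]{tro}), where minimality refers to
induced subgraphs.  The first says that a minimal graph that is not a
strict quasi-parity graph is an odd hole, an antihole or the line
graph of a bipartite graph.  The second says that if $H$ is a minimal
graph that is not a quasi-parity graph, then $H$ or $\overline H$ is
an odd hole or the line graph of a bipartite graph.

Both are false.  Let $\varphi$ be satisfiable.  For either class,
$G_\varphi$ contains a minimal graph $H$ outside the class.  By
Lemma~\ref{lem:claw}, both $H$ and $\overline H$ contain a claw,
whereas holes, antiholes and line graphs do not.

\

\emph{Remark:} For the first conjecture there is an explicit
counterexample on $8N$ vertices for each $N\ge3$.  Take $N$ blocks,
each with one ring and one leaf.  Let the leaf of $B_{i+1}$ point at
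the foot $a_1$ of $B_i$, and let the leaf of $B_{i+2}$ point at the
foot $a_2$ of $B_i$.  This assembly is saturated, so it has no even
pair.  Its only core is the entire graph, so all its proper induced
subgraphs are perfectly contractile.

\

Two disjoint cliques form an \emph{odd pair of cliques} if every
chordless path from one to the other, with no interior vertex in
either, is odd.  Burlet, Maffray and Trotignon \cite{bmt} conjectured
that for every Berge graph $G$ on at least two vertices, one of
$G,\overline G$ has an even pair or an odd pair of maximal cliques.
Together with Lemmas~\ref{lem:sat} and~\ref{lem:claw}, the next lemma
disproves this.

\begin{lemma}
If $G$ is a saturated assembly in which each block has two rings, then
neither $G$ nor $\overline G$ has an odd pair of maximal cliques.
\end{lemma}

\emph{Proof.} Let $T$ be the union of an odd pair of maximal cliques
of $G$.  Then $T$ contains every common neighbor of any two of its
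non-adjacent vertices.  By maximality, $T$ has two non-adjacent
vertices.  Some block contains neither of them, and so its tops $b_1$
and $b_3$ are in $T$.  These tops are not adjacent, so $T$ contains
all the other blocks.  Then $T$ has a stable set of size three, which
is impossible.

Now let $S_1,S_2$ be an odd pair of maximal cliques of $\overline G$,
and put $T=S_1\cup S_2$.  In $G$, the set $T$ has no triangle, and for
each edge $uv$ within $T$ it contains every vertex that is adjacent to
neither $u$ nor $v$.  No edge within $T$ joins two inner vertices, for
then $T$ would contain the triangle $\{h,a_1,a_2\}$ of another block.

A stable set of outer vertices lies in one block and can be extended
by a foot of that block.  So $S_1$ has an inner vertex $u$.  By the
maximality of $S_2$, vertex $u$ has a neighbor $v\in S_2$, and $v$ is
outer.  Let $B$ be the block of $v$.  If $u$ is the hub of $B$, then
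$v$ is its leaf, so $T$ contains the vertices $m_1,b_1$ of $B$, and we
use these in place of $u,v$.  Now either $u$ is foreign to $B$, or
$u,v$ lie in one rung.  Take a ring of $B$ that does not contain $v$.
Its two feet are adjacent to neither $u$ nor $v$.  So they are
adjacent inner vertices of $T$, a contradiction.  \qed

%%%%%%
\section{Comments}

The number $n$ of vertices of $G_\varphi$ is linear in $k+q$.  So,
under the Exponential Time Hypothesis and by the sparsification lemma
\cite{ipz}, none of the three classes can be recognized in time
$2^{o(n)}$.  For quasi-parity and strict quasi-parity graphs this is
tight up to the constant in the exponent, since the test in
Lemma~\ref{lem:conp} can be run on all induced subgraphs in time
$2^nn^{\mathcal O(1)}$.

By Lemma~\ref{lem:claw}, the three problems remain hard for graphs
with no odd hole, no antihole of length at least five and no odd
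prism.  Everett and Reed (see \cite{survey}) conjectured that these
are exactly the perfectly contractile graphs, which by \cite{mt05}
would have made recognition polynomial.  Saturated assemblies show
that this conjecture does not hold.

We have not shown that recognizing perfectly contractile graphs is in
coNP.  The problem is in $\Pi_2^p$, because even contractions preserve
perfectness and so a sequence of them can be checked in polynomial
time in a perfect graph.  In an assembly, a core is a short
certificate that the graph is not perfectly contractile.  We do not
know whether such certificates exist for all graphs.

\end{document}
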